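\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\dee}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\zbar}{\overline{z}}
\newcommand{\ubar}{\overline{u}}
\newcommand{\chibar}{\overline{\chi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cauchy}{\mathcal{C}}
\newcommand{\CauchyBar}{\overline{\mathcal{C}}}
\newcommand{\calN}{\mathcal{N}}
\let\emptyset\varnothing

\begin{document}
\title[Instability of the Focusing DS II Soliton]{An Elementary Proof of Soliton Instability for the Focusing Davey-Stewartson II Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the one-soliton potential of the focusing Davey-Stewartson II equation has exactly one exceptional point, and that a small generic perturbation leaves it with none. Liouville's theorem, compactness, and one integration by parts replace the Fredholm determinants of Perry's proof. The argument allows any square-integrable perturbation that satisfies a nondegeneracy condition, and it corrects a sign in that condition.
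\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives an elementary proof of Perry's theorem \cite[Theorem 1.1]{Perry} on the instability of the one-soliton solution of the focusing Davey-Stewartson II (fDSII) equation. The instability is spectral: the soliton has a bound state in the associated scattering problem, and a generic nearby potential has none.

With $z=x+iy$, $\dee=\frac12(\dee_x-i\dee_y)$ and $\dbar=\frac12(\dee_x+i\dee_y)$, the fDSII equation can be scaled to read
\[
iu_t+\bigl(\dee^2+\dbar^2\bigr)u+(g+\overline g)u=0,\qquad \dbar g=\tfrac12\,\dee\bigl(|u|^2\bigr).
\]
It is integrable by inverse scattering (see \cite{APP,PS}). We need only its spectral problem, which for a potential $u\in L^2(\bbC)$ and a parameter $k\in\bbC$ is
\begin{equation}
\label{CGO}
\begin{pmatrix}
\dbar M_{11} & (\dbar-i\overline k)M_{12}\\[2pt]
(\dee+ik)M_{21} & \dee M_{22}
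\end{pmatrix}
=\frac12\begin{pmatrix}0&u\\-\ubar&0\end{pmatrix}M .
\end{equation}
Throughout, $p\in(2,\infty)$ is fixed. As in \cite{Perry}, the \emph{exceptional set} $Z(u)$ consists of those $k$ for which \eqref{CGO} has a nonzero solution $M$ with entries in $L^p(\bbC)$. The one-soliton potentials, found by Arkadiev, Pogrebkov, and Polivanov \cite{APP}, are
\begin{equation}
\label{APP}
u_0(z)=\frac{2\overline{\nu_0}\,e_{k_0}(z)}{|z+\mu_0|^2+|\nu_0|^2},
\qquad e_k(z)=\exp\bigl(i(kz+\overline k\zbar)\bigr),
\end{equation}
with $k_0,\mu_0,\nu_0\in\bbC$ and $\nu_0\neq0$.

Gadyl'shin and Kiselev \cite{GK} discovered that a generic small perturbation of $u_0$ has no exceptional points near $k_0$. They assumed that the unperturbed eigenvalue is double. Pelinovsky and Sulem \cite{PS} reached the same conclusion by a formal eigenfunction expansion. Perry \cite{Perry} removed the assumption and treated all $k\in\bbC$. His proof constructs a renormalized Fredholm determinant, using estimates of Brown, derives and integrates a $\dbar$-equation for it, and then applies Kato-Rellich perturbation theory. We will prove the following form of his theorem, in which $\varphi$ need not be smooth or compactly supported.

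\begin{theorem}
\label{thm:main}
Let $u_0$ be given by \eqref{APP}.
\begin{itemize}
\item[(i)] $Z(u_0)=\{k_0\}$.
\item[(ii)] Let $\varphi\in L^2(\bbC)$, put $\chi=e_{-k_0}\varphi$, and suppose that
\begin{equation}
\label{alpha}
\alpha(\varphi):=\int_\bbC\frac{\nu_0^2\,\chi+|z+\mu_0|^2\,\chibar}{\bigl(|z+\mu_0|^2+|\nu_0|^2\bigr)^2}\,dA(z)\neq0 .
\end{equation}
Then $Z(u_0+\eps\varphi)=\emptyset$ for all sufficiently small real $\eps\neq0$.
\end{itemize}
\end{theorem}

\begin{remark}
\label{rem:sign}
The hypothesis printed in \cite[Theorem 1.1]{Perry} does not mention $\mu_0$ or $\nu_0$. It reads
\begin{equation}
\label{printed}
\int_\bbC\bigl(\chi-|z|^2\chibar\bigr)\bigl(1+|z|^2\bigr)^{-2}\,dA(z)\neq0 ,
\end{equation}
which is exactly \eqref{alpha} for $\mu_0=0$, $\nu_0=\pm i$. The computations in \cite{Perry} are made with $\mu_0=0$, $\nu_0=1$. For those values the minus sign in \eqref{printed} is an error and should be a plus sign, as in \eqref{alpha}. Appendix \ref{app:sign} justifies this correction with an explicit example. It is the corrected statement that we prove. We make no claim about directions with $\alpha(\varphi)=0$, whether or not they satisfy \eqref{printed}.
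\end{remark}

The proof has two steps. For the soliton itself, a first-order differential operator carries every $L^p$ solution to an entire function that vanishes at infinity. This determines the $L^p$ solutions for all $k$ at once. For the perturbed potential, we show that exceptional solutions would converge to one of these explicit solutions. The symmetry of \eqref{CGO} lets us choose them so that $k$ drops out of an integral identity, and the limit of that identity is $\alpha(\varphi)=0$.

Several ingredients have earlier sources. The symmetry and the explicit bound states are in \cite{APP,PS}. The idea of testing the perturbed equation against an unperturbed bound state comes from \cite{GK,PS}, and our identity is a variant of the balance equation \cite[(3.2)]{PS}. The use of the Riemann-Lebesgue lemma for large $k$ is standard and appears in Brown's appendix to \cite{Perry}. The first step adapts a classical idea. At $k=k_0$, the system is the equation for the lowest Dirac eigenspinors of the round sphere, and our entire function is a component of the twistor operator. Its vanishing reflects the fact that those eigenspinors are Killing spinors \cite{Friedrich}, and the argument resembles Hopf's use of a holomorphic differential \cite{Hopf}. The point here is that the same calculation works for every $k$.

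In \S\ref{sec:prelim} we collect two standard lemmas, and in \S\ref{sec:direct} we normalize the spectral problem. The two steps are carried out in \S\ref{sec:soliton} and \S\ref{sec:perturb}. The proof does not use Appendix \ref{app:sign} or any result of \cite{Perry}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}
Derivatives are taken in the sense of distributions. Integrals without limits are over $\bbC$, with respect to Lebesgue measure $dA$. We write $p'=p/(p-1)$, and $f\lesssim g$ means $f\le Cg$ with $C$ depending only on $p$. The function
\[
q(z)=\frac1{1+|z|^2}
\]
belongs to $L^s$ for all $s>1$, and $\zbar q\in L^s$ for all $s>2$. It satisfies
\begin{equation}
\label{q}
\dee q=-\zbar q^2,\qquad \dbar q=-zq^2,\qquad \dbar(\zbar q)=\dee(zq)=q^2 .
\end{equation}

\subsection{Liouville's Theorem and the Cauchy Transform}

\begin{lemma}
\label{lemma:Liouville}
Suppose that $\dbar F=0$ or $\dee F=0$ on $\bbC$.
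\begin{itemize}
\item[(i)] If $F=\dee f_1+f_2$ with $f_1,f_2\in L^p$, then $F=0$.
\item[(ii)] If $qF\in L^p$, then $F$ is a polynomial of degree at most one.
\end{itemize}
\end{lemma}

\begin{proof}
By Weyl's lemma, $F$ is an entire function of $z$ or of $\zbar$. Hence $F=F*\phi$, where $\phi$ is a fixed radial test function of integral one supported in the unit disc. Let $D_z$ be the unit disc centered at $z$. As $|z|\to\infty$, we have in case (i)
\[
|F(z)|=|f_1*\dee\phi+f_2*\phi|(z)\lesssim\|f_1\|_{L^p(D_z)}+\|f_2\|_{L^p(D_z)}\to0,
\]
and in case (ii) $|F(z)|\lesssim(1+|z|^2)\|qF\|_{L^p(D_z)}=o(|z|^2)$. Now apply Liouville's theorem.
\end{proof}

Let $\Cauchy$ and $\CauchyBar$ denote convolution with $1/(\pi z)$ and $1/(\pi\zbar)$, the fundamental solutions of $\dbar$ and $\dee$. By the Hardy-Littlewood-Sobolev inequality \cite[Chapter V, \S1]{Stein}, both map $L^{2p/(p+2)}$ boundedly into $L^p$.

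\begin{lemma}
\label{lemma:Cauchy}
\begin{itemize}
\item[(i)] If $Q\in L^2$ and $f\in L^p$, then $v=\Cauchy(Qf)$ is the only $L^p$ solution of $\dbar v=Qf$, and $\|v\|_p\lesssim\|Q\|_2\|f\|_p$.
\item[(ii)] The operator $f\mapsto\Cauchy(qf)$ is compact on $L^p$.
\end{itemize}
The same statements hold for $\CauchyBar$, with $\dee$ in place of $\dbar$.
\end{lemma}

\begin{proof}
(i) The bound follows from H\"older's inequality and the mapping property above. Uniqueness follows from Lemma \ref{lemma:Liouville}(i).

(ii) Let $r=(1+|z|)/2$. On the disc $|w-z|<r$ we have $q(w)\le2r^{-2}$. Estimating on this disc and on its complement gives
\[
\left\|\frac{q}{z-\,\cdot\,}\right\|_{p'}\lesssim r^{-2}\,r^{2/p'-1}+r^{-1}\|q\|_{p'}\lesssim\frac1{1+|z|}.
\]
So if $f_j\to0$ weakly in $L^p$, then $\Cauchy(qf_j)\to0$ pointwise, and this sequence is dominated by a multiple of $(1+|z|)^{-1}\in L^p$. It therefore tends to zero in norm. Since $L^p$ is reflexive, the operator is compact.

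The statements for $\CauchyBar$ follow by complex conjugation.
\end{proof}

\section{Reduction by Symmetries}
\label{sec:direct}

For $h\in L^2$ and $\kappa\in\bbC$, let $\calN(h,\kappa)$ be the complex vector space of pairs $(m,n)\in L^p\times L^p$ that solve
\begin{equation}
\label{system}
\dbar m=(q+h)\,n,\qquad(\dee+i\kappa)\,n=-(q+\overline h)\,m .
\end{equation}
The second equation is equivalent to $\dee(e_\kappa n)=-(q+\overline h)e_\kappa m$. We also set
\[
a(h)=\int\bigl(h+|z|^2\overline h\bigr)q^2\,dA .
\]

\begin{proposition}
\label{prop:reduce}
Let $\varphi\in L^2$ and $\chi=e_{-k_0}\varphi$. Put
\[
z=\overline{\nu_0}\,\zeta-\mu_0,\qquad h(\zeta)=\tfrac12\nu_0\,\chi(z),\qquad\kappa=\overline{\nu_0}\,(k-k_0).
\]
Then $k\in Z(u_0+\varphi)$ if and only if $\calN(h,\kappa)\neq\{0\}$. Moreover, $a(h)=\frac12\overline{\nu_0}\,\alpha(\varphi)$.
\end{proposition}

\begin{proof}
The columns of \eqref{CGO} decouple. The pair $(M_{12},M_{22})$ solves the equations of the second column exactly when $(\overline{M_{22}},-\overline{M_{12}})$ solves those of the first. So only the first column matters. Set $m(\zeta)=M_{11}(z)$ and $n(\zeta)=e_{k_0}(z)M_{21}(z)$. Since
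\[
\dee_\zeta=\overline{\nu_0}\,\dee_z,\qquad\dbar_\zeta=\nu_0\,\dbar_z,\qquad\tfrac12\nu_0\,e_{-k_0}(z)\,u_0(z)=q(\zeta),
\]
its equations become \eqref{system} in the variable $\zeta$. The formula for $a(h)$ follows from the same change of variables.
\end{proof}

\begin{lemma}
\label{lemma:symmetry}
If $\calN(h,\kappa)\neq\{0\}$, then it contains a nonzero pair $(m,n)$ with $\int qn\,dA=0$.
\end{lemma}

\begin{proof}
Conjugating \eqref{system} shows that if $(m,n)$ is a solution, then so is $e_{-\kappa}(-\overline n,\overline m)$. At each point these two vectors in $\bbC^2$ are orthogonal and have the same length. Hence $\dim\calN(h,\kappa)\ge2$, and the linear functional $(m,n)\mapsto\int qn\,dA$ has a nontrivial kernel.
\end{proof}

\section{The One-Soliton Solution}
\label{sec:soliton}

We now solve \eqref{system} completely when $h=0$.

\begin{theorem}
\label{thm:soliton}
If $\kappa\neq0$, then $\calN(0,\kappa)=\{0\}$. The space $\calN(0,0)$ consists of the pairs
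\begin{equation}
\label{kernel}
m=(A\zbar+B)\,q,\qquad n=(A-Bz)\,q,\qquad A,B\in\bbC .
\end{equation}
\end{theorem}

\begin{proof}
Let $(m,n)\in\calN(0,\kappa)$ and define
\[
F=(\dee+i\kappa+\zbar q)\,m .
\]
By \eqref{q} and \eqref{system},
\begin{align*}
\dbar F&=(\dee+i\kappa+\zbar q)(qn)+q^2m\\
&=q\bigl[(\dee+i\kappa)n+qm\bigr]+\bigl(\dee q+\zbar q^2\bigr)n=0 .
\end{align*}
Since $\zbar q$ is bounded, Lemma \ref{lemma:Liouville}(i) gives $F=0$. Therefore
\[
\dee\bigl(q^{-1}e_\kappa m\bigr)=q^{-1}e_\kappa F=0,
\]
and Lemma \ref{lemma:Liouville}(ii) gives $m=e_{-\kappa}(A\zbar+B)q$ for some constants $A$ and $B$. The first equation of \eqref{system} now yields
\[
n=q^{-1}\dbar m=e_{-\kappa}\bigl[(A-Bz)\,q-i\overline\kappa\,(A\zbar+B)\bigr].
\]
Both $n$ and $(A-Bz)q$ lie in $L^p$, so the polynomial $\overline\kappa(A\zbar+B)$ vanishes. Thus $A=B=0$ if $\kappa\neq0$, and \eqref{kernel} holds if $\kappa=0$. Conversely, \eqref{q} shows that the pairs \eqref{kernel} belong to $\calN(0,0)$.
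\end{proof}

\section{Perturbation of the One-Soliton Solution}
\label{sec:perturb}

The following theorem says that potentials with an exceptional point can approach the soliton only tangentially to the subspace $a(h)=0$. Nothing is assumed about the location of the exceptional points.

\begin{theorem}
\label{thm:tangent}
Suppose that $h_j\to0$ in $L^2$, that $h_j\neq0$, and that $\calN(h_j,\kappa_j)\neq\{0\}$ for some $\kappa_j\in\bbC$. Then $a(h_j)/\|h_j\|_2\to0$.
\end{theorem}

We need an identity and a compactness lemma. H\"older's inequality, with $q,\zbar q\in L^{2p/(p-2)}$, gives
\begin{equation}
\label{Holder}
\int q\,\bigl|\zbar hn-\overline hm\bigr|\,dA\lesssim\|h\|_2\bigl(\|m\|_p+\|n\|_p\bigr)
\end{equation}
for all $h\in L^2$ and $m,n\in L^p$.

\begin{lemma}
\label{lemma:identity}
If $(m,n)\in\calN(h,\kappa)$, then
\[
\int q\,\bigl(\zbar hn-\overline hm\bigr)\,dA=i\kappa\int qn\,dA .
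\]
\end{lemma}

\begin{proof}
By \eqref{q} and \eqref{system},
\[
\dbar(\zbar qm)+\dee(qn)=q\,\bigl(\zbar hn-\overline hm\bigr)-i\kappa\,qn .
\]
The right side is integrable, by \eqref{Holder} and because $q\in L^{p'}$. Test against $\theta(z/R)$, where $\theta$ is a smooth cutoff equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$. For $R\ge1$, the left side contributes at most a constant times
\[
R^{-2}\int_{R\le|z|\le2R}\bigl(|m|+|n|\bigr)\,dA\lesssim R^{-2/p}\bigl(\|m\|_p+\|n\|_p\bigr).
\]
Now let $R\to\infty$.
\end{proof}

\begin{lemma}
\label{lemma:compact}
Suppose that $h_j\to0$ in $L^2$, that $(m_j,n_j)\in\calN(h_j,\kappa_j)$, and that $\|m_j\|_p+\|n_j\|_p=1$. Then a subsequence of $(m_j,n_j)$ converges in $L^p\times L^p$ to a nonzero element of $\calN(0,0)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:Cauchy}(i),
\begin{equation}
\label{integral}
m_j=\Cauchy(qn_j)+o(1),\qquad e_{\kappa_j}n_j=-\CauchyBar(q\,e_{\kappa_j}m_j)+o(1),
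\end{equation}
where the errors tend to zero in $L^p$. By Lemma \ref{lemma:Cauchy}(ii), we may pass to a subsequence along which $m_j\to m$ and $e_{\kappa_j}n_j\to g$ in $L^p$. Then $\|m\|_p+\|g\|_p=1$.

Suppose that $|\kappa_j|\to\infty$ along a further subsequence. By the Riemann-Lebesgue lemma, the sequences $n_j=e_{-\kappa_j}g+o(1)$ and $e_{\kappa_j}m_j=e_{\kappa_j}m+o(1)$ tend weakly to zero in $L^p$. Then \eqref{integral} gives $m=g=0$, a contradiction.

So we may assume that $\kappa_j\to\kappa\in\bbC$. By dominated convergence, $n_j\to n:=e_{-\kappa}g$ in $L^p$. Passing to the limit in \eqref{system} shows that $(m,n)$ is a nonzero element of $\calN(0,\kappa)$, and Theorem \ref{thm:soliton} forces $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tangent}]
The hypotheses pass to subsequences, so it is enough to prove the conclusion along some subsequence. By Lemma \ref{lemma:symmetry}, we can choose $(m_j,n_j)\in\calN(h_j,\kappa_j)$ with
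\[
\|m_j\|_p+\|n_j\|_p=1,\qquad\int qn_j\,dA=0 .
\]
By Lemma \ref{lemma:compact}, a subsequence converges to a nonzero pair $(m,n)$ of the form \eqref{kernel}. Since $0=\int qn\,dA=\pi A$, this pair is $(Bq,-Bzq)$ with $B\neq0$. Lemma \ref{lemma:identity} and \eqref{Holder} now give
\begin{align*}
0=\int q\,\bigl(\zbar h_jn_j-\overline{h_j}m_j\bigr)\,dA
&=\int q\,\bigl(\zbar h_jn-\overline{h_j}m\bigr)\,dA+o\bigl(\|h_j\|_2\bigr)\\
&=-B\,\overline{a(h_j)}+o\bigl(\|h_j\|_2\bigr).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Proposition \ref{prop:reduce} and Theorem \ref{thm:soliton}. For (ii), let $h$ correspond to $\varphi$ as in Proposition \ref{prop:reduce}, so that $a(h)\neq0$. If $Z(u_0+\eps_j\varphi)\neq\emptyset$ for a sequence of nonzero real numbers $\eps_j\to0$, then Theorem \ref{thm:tangent} applies to $h_j=\eps_jh$. This is impossible, because $|a(h_j)|/\|h_j\|_2=|a(h)|/\|h\|_2$ is a positive constant.
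\end{proof}

\appendix

\section{The Sign in the Nondegeneracy Condition}
\label{app:sign}

Here we justify Remark \ref{rem:sign}. Take $k_0=\mu_0=0$ and $\nu_0=1$, so that $u_0=2q$ and $\chi=\varphi$. The next example shows that, for this soliton, \eqref{printed} does not prevent the exceptional point from surviving to first order. So no argument that uses only the first-order term of the perturbation, such as the one in \cite[\S5]{Perry}, can work with that sign.

\begin{proposition}
There are a function $\varphi\in C_0^\infty(\bbC)$ satisfying \eqref{printed} and smooth potentials $u_\eps=u_0+\eps\varphi+O(\eps^2)$, equal to $u_0$ outside a fixed annulus, such that $0\in Z(u_\eps)$ for every real $\eps$.
\end{proposition}

\begin{proof}
Write $t=|z|^2$, and let primes denote derivatives in $t$. Choose a nonzero $\eta\in C_0^\infty(0,\infty)$ with $\eta\ge0$, and set
\[
\tau=1+\eps\eta,\qquad Q=\frac{(t\tau)'}{1+t\tau^2},\qquad n=\exp\Bigl(-\int_0^tQ\tau\,ds\Bigr),\qquad m=\zbar\tau n .
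\]
Then $\dee n=\zbar n'=-Qm$ and $\dbar m=(t\tau n)'=Qn$. Off the support of $\eta$ we have $Q=q$. In particular $n$ is a constant multiple of $q$ for large $t$, so $m,n\in L^p$. Thus $0$ is an exceptional point of $u_\eps=2Q$. Expanding in $\eps$ gives $u_\eps=u_0+\eps\varphi+O(\eps^2)$ with $\varphi=2(1+t)(t\eta q^2)'$. The integral in \eqref{printed} equals
\[
2\pi\int_0^\infty(t\eta q^2)'\,\frac{1-t}{1+t}\,dt=4\pi\int_0^\infty t\eta q^4\,dt>0 .\qedhere
\]
\end{proof}

In this example $\alpha(\varphi)=2\pi\int_0^\infty(t\eta q^2)'\,dt=0$, as Theorem \ref{thm:tangent} requires. The plus sign also agrees with the earlier literature. Inserting the bound states of \cite[(3.15), (4.2), (4.3)]{PS} into the coefficient $P_{jj}$ of \cite[(4.10)]{PS} gives a nonzero constant multiple of $\alpha(\varphi)$. Finally, \cite[\S5]{Perry} itself simplifies its coefficient to a multiple of $\int(\chi-\chibar)q^2\,dA$ when $\int\chi q\,dA=0$. That simplification is valid for $\chi+|z|^2\chibar=\chi-\chibar+q^{-1}\chibar$, but not for $\chi-|z|^2\chibar$.

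\end{document}
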